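# A Short Proof of Soundness and Completeness for Reactive Bisimulation Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof that van Glabbeek's axiomatisation of strong reactive bisimilarity is sound and complete for all processes with guarded recursion. The soundness argument also yields the full congruence theorem, unguarded recursion included.

## 1 Introduction

The setting of this paper is untimed process algebra, extended with time-outs as in [2]. A system runs in an environment that allows some set $X$ of visible actions. If the system can perform neither an action from $X$ nor the hidden action $\tau$, it idles, and only then may it take a transition labelled with the time-out action $\mathrm t$. The environment can revise $X$ after a visible action or while the system idles, but it does not notice $\tau$ or $\mathrm t$.

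Van Glabbeek [3] adapted strong bisimilarity to this model, obtaining *strong reactive bisimilarity*, here written $\leftrightarrow_r$. His main theorem supplies a proof system $\mathit{Ax}$ for the process algebra $\mathrm{CCSP}^\theta_{\mathrm t}$ such that
$$P\leftrightarrow_r Q\quad\Longleftrightarrow\quad \mathit{Ax}\vdash P=Q$$
for all processes $P$ and $Q$ with guarded recursion. The alphabet, the recursive specifications and the state spaces may all be infinite, and processes may diverge.

Both directions of his proof are long. Soundness rests on successive congruence theorems for initials equivalence, for strong bisimilarity and, in two stages, for $\leftrightarrow_r$. These use rule formats from [1] and two up-to techniques, and are followed by a separate proof that guarded equations have unique solutions. Completeness follows the method of canonical solutions of Grabmayer & Fokkink [6] and Liu & Yu [10]. A transition system of equivalence classes is built with the axiom of choice, and each process is shown to be reactive bisimilar to its class, by means of the congruence theorem and a third up-to technique. Reghem & van Glabbeek [12] use canonical representatives again for a branching variant of the equivalence. The general unique-solution theorems of [4] concern strong bisimilarity and (ready) simulation, rather than $\leftrightarrow_r$. I know of no earlier simplification of the proof in [3].

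The present paper proves both directions from the definitions, without assuming any lemma of [3]. Sections 2 and 3 recall the equivalence and the language.

Section 4 replaces the four congruence theorems and the unique-solution theorem by one argument. I take the least equivalence that has all the desired closure properties, and show that it is a bisimulation. The key is a saturated transition relation that absorbs the quantification over environments and still obeys the operational rules of the language. After that observation, time-outs need no further attention in the treatment of operators and recursion.

Section 5 derives soundness and proves completeness. I keep the idea of representatives, but omit their semantic analysis altogether. There is no need to know in advance that a process is equivalent to its representative. A three-line lemma, valid for an arbitrary equivalence relation, is applied first to strong bisimilarity and then to $\leftrightarrow_r$. As a result the completeness proof uses no congruence theorem and no up-to technique, and can be read independently of Section 4.

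Section 6 comments on the axiom of choice and on possible extensions.

## 2 Reactive bisimilarity

Fix a set $A$ of visible actions and let $Act:=A\uplus\{\tau,\mathrm t\}$. The letters $a,b$ range over $A$, the letters $\alpha,\beta$ over $Act$, and $X,Y$ over subsets of $A$. For a state $P$ of a transition system labelled over $Act$, let $\mathcal I(P)$ be the set of labels other than $\mathrm t$ on its outgoing transitions. Say that $P$ *idles in* $X$ if $\mathcal I(P)\cap(X\cup\{\tau\})=\emptyset$.

**Definition 1** ([3]). A *strong reactive bisimulation* is a set $\mathcal B$ of pairs $(P,Q)$ and triples $(P,X,Q)$, closed under exchanging $P$ and $Q$, with the following properties. For each $(P,Q)\in\mathcal B$:

- **R1.** if $P\xrightarrow{\tau}P'$, then $Q\xrightarrow{\tau}Q'$ for some $Q'$ with $(P',Q')\in\mathcal B$;
- **R2.** $(P,X,Q)\in\mathcal B$ for all $X$.

For each $(P,X,Q)\in\mathcal B$:

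- **R3.** if $P\xrightarrow{a}P'$ and $a\in X$, then $Q\xrightarrow{a}Q'$ for some $Q'$ with $(P',Q')\in\mathcal B$;
- **R4.** if $P\xrightarrow{\tau}P'$, then $Q\xrightarrow{\tau}Q'$ for some $Q'$ with $(P',X,Q')\in\mathcal B$;
- **R5.** if $P$ idles in $X$, then $(P,Q)\in\mathcal B$;
- **R6.** if $P$ idles in $X$ and $P\xrightarrow{\mathrm t}P'$, then $Q\xrightarrow{\mathrm t}Q'$ for some $Q'$ with $(P',X,Q')\in\mathcal B$.

Write $P\leftrightarrow_r Q$ if some such $\mathcal B$ contains $(P,Q)$, and $P\leftrightarrow_r^X Q$ if some such $\mathcal B$ contains $(P,X,Q)$.

By R3 and R4, the two processes of a triple agree on whether they idle in $X$. Hence R1–R6 are preserved by relational composition, as well as by union. So $\leftrightarrow_r$ and the $\leftrightarrow_r^X$ are equivalence relations, and together they satisfy R1–R6. Two immediate consequences will be used repeatedly.

- **F1.** Let $P\leftrightarrow_r Q$. Each $P\xrightarrow{\alpha}P'$ with $\alpha\neq\mathrm t$ is matched by some $Q\xrightarrow{\alpha}Q'$ with $P'\leftrightarrow_r Q'$, so $\mathcal I(P)=\mathcal I(Q)$. If $P$ idles in $X$, each $P\xrightarrow{\mathrm t}P'$ is matched by some $Q\xrightarrow{\mathrm t}Q'$ with $P'\leftrightarrow_r^X Q'$.
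- **F2.** Let $P\leftrightarrow_r^X Q$. Either both processes idle in $X$ and $P\leftrightarrow_r Q$, or neither idles in $X$.

A *strong bisimulation* [11] is a symmetric binary relation in which each transition, whatever its label, is matched by an equally labelled transition with a related target. The largest one is *strong bisimilarity*, written $\leftrightarrow$. Adding all triples $(P,X,Q)$ with $P\leftrightarrow Q$ turns it into a strong reactive bisimulation. In particular, $P\leftrightarrow_r Q$ holds when $P$ and $Q$ *have the same transitions*, meaning that $P\xrightarrow{\alpha}R$ iff $Q\xrightarrow{\alpha}R$.

## 3 The process algebra $\mathrm{CCSP}^\theta_{\mathrm t}$

Given an infinite set of variables $x,y,z,\dots$, expressions are generated by
$$E::=0\mid\alpha.E\mid E+E\mid E\parallel_S E\mid\tau_I(E)\mid\mathcal R(E)\mid\theta_L^U(E)\mid\psi_X(E)\mid x\mid\langle x|\mathcal S\rangle .$$
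Here $S,I\subseteq A$ and $L\subseteq U\subseteq A$, and the renaming $\mathcal R\subseteq A\times A$ relates each action to finitely many actions. A *recursive specification* $\mathcal S$ consists of one equation $y=\mathcal S_y$ for each $y$ in a set $V_{\mathcal S}$ of variables. The construct $\langle x|\mathcal S\rangle$, with $x\in V_{\mathcal S}$, binds these variables and has the $\mathcal S_y$ as subexpressions. I abbreviate $\theta_X^X$ to $\theta_X$, and the word "operator" never refers to recursion.

An expression is *valid* if no variable occurrence within an argument of $\theta_L^U$ or $\psi_X$ is bound outside that argument. All expressions below are valid, and a *process* is a closed expression. Names of bound variables are immaterial, and $E[\rho]$ denotes capture-avoiding substitution. The expression $\langle E|\mathcal S\rangle$ is $E$ with $\langle y|\mathcal S\rangle$ substituted for each $y\in V_{\mathcal S}$.

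**Table 1: Operational semantics**

$$\alpha.x\xrightarrow{\alpha}x\qquad
\frac{x\xrightarrow{\alpha}x'}{x+y\xrightarrow{\alpha}x'}\qquad
\frac{y\xrightarrow{\alpha}y'}{x+y\xrightarrow{\alpha}y'}\qquad
\frac{\langle\mathcal S_x|\mathcal S\rangle\xrightarrow{\alpha}y}{\langle x|\mathcal S\rangle\xrightarrow{\alpha}y}$$

$$\frac{x\xrightarrow{\alpha}x'}{x\parallel_S y\xrightarrow{\alpha}x'\parallel_S y}\,(\alpha\notin S)\qquad
\frac{x\xrightarrow{a}x'\quad y\xrightarrow{a}y'}{x\parallel_S y\xrightarrow{a}x'\parallel_S y'}\,(a\in S)\qquad
\frac{y\xrightarrow{\alpha}y'}{x\parallel_S y\xrightarrow{\alpha}x\parallel_S y'}\,(\alpha\notin S)$$

$$\frac{x\xrightarrow{\alpha}x'}{\tau_I(x)\xrightarrow{\alpha}\tau_I(x')}\,(\alpha\notin I)\qquad
\frac{x\xrightarrow{a}x'}{\tau_I(x)\xrightarrow{\tau}\tau_I(x')}\,(a\in I)$$

$$\frac{x\xrightarrow{\alpha}x'}{\mathcal R(x)\xrightarrow{\beta}\mathcal R(x')}\,\big((\alpha,\beta)\in\mathcal R\text{ or }\alpha=\beta\in\{\tau,\mathrm t\}\big)$$

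$$\frac{x\xrightarrow{\tau}y}{\theta_L^U(x)\xrightarrow{\tau}\theta_L^U(y)}\qquad
\frac{x\xrightarrow{a}y}{\theta_L^U(x)\xrightarrow{a}y}\,(a\in U)\qquad
\frac{x\xrightarrow{\alpha}y\quad x\text{ idles in }L}{\theta_L^U(x)\xrightarrow{\alpha}y}\,(\alpha\ne\tau)$$

$$\frac{x\xrightarrow{\alpha}y}{\psi_X(x)\xrightarrow{\alpha}y}\,(\alpha\neq\mathrm t)\qquad
\frac{x\xrightarrow{\mathrm t}y\quad x\text{ idles in }X}{\psi_X(x)\xrightarrow{\mathrm t}\theta_X(y)}$$

The premises about idling are negative, and are interpreted by stratification [7]. Rank a process by the ordinal nesting depth of its operators $\theta_L^U$ and $\psi_X$. By validity, unfolding a recursion does not raise the rank. So no premise has a source of higher rank than the conclusion has, and negative premises have sources of lower rank. The transitions are thus defined rank by rank, and a transition holds iff it has a finite derivation whose negative premises are true.

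For $\theta_X$ the rules amount to the following.

- **F3.** If $P$ idles in $X$, then $\theta_X(P)$ has the same transitions as $P$. Otherwise its transitions are $\theta_X(P)\xrightarrow{a}P'$ for $P\xrightarrow{a}P'$ with $a\in X$, and $\theta_X(P)\xrightarrow{\tau}\theta_X(P')$ for $P\xrightarrow{\tau}P'$.

**Definition 2** ([3]). A variable occurrence is *guarded* if it lies within a subexpression $\alpha.F$. A specification $\mathcal S$ is *guarded* if repeatedly substituting $\mathcal S_y$ for $y\in V_{\mathcal S}$ in its right-hand sides can make all their free variable occurrences guarded. A process is *guarded* if all specifications in it are.

For $y,z\in V_{\mathcal S}$, write $z\prec y$ if $z$ has an unguarded free occurrence in $\mathcal S_y$. If $\mathcal S$ is guarded, then $\prec$ is well-founded. For suppose a nonempty set $W$ had no minimal element. Then the right-hand side of each $y\in W$ would contain an unguarded free occurrence of a member of $W$, and this would remain so after any substitutions.

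## 4 Congruence and unique solutions

A relation between processes is extended to expressions by requiring it under all closed substitutions.

### 4.1 Static contexts

A *static context* $C$ is one of
$$[\,\cdot\,],\qquad\tau_I([\,\cdot\,]),\qquad\mathcal R([\,\cdot\,]),\qquad R\parallel_S[\,\cdot\,],\qquad[\,\cdot\,]\parallel_S R,$$
where $R$ is a process. Viewing contexts as transducers of actions, as in [9], lets one treat these five together. If $C[0]$ idles in $X$, put
$$X_C:=\{a\in A\mid C[a.0]\text{ does not idle in }X\}.$$
This is the environment experienced inside $C$ when the environment outside is $X$.

**Lemma 1.** If $C[P]$ idles in $X$, so does $C[0]$. Whenever $C[0]$ idles in $X$, the transitions of $C[P]$ with a label in $X\cup\{\tau\}$ are:

- $C[P]\xrightarrow{\tau}C[P']$, for each $P\xrightarrow{\tau}P'$;
- for each $P\xrightarrow{a}P'$ with $a\in X_C$, one or more transitions whose labels and targets depend on $P$ only through $a$ and $P'$.

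In that case, therefore, $C[P]$ idles in $X$ iff $P$ idles in $X_C$.

**Proof:** By Table 1, a transition of $C[P]$ is either a move of the parallel component $R$ alone, or stems from a single transition $P\xrightarrow{\alpha}P'$. Moves of the first kind carry exactly the labels of the transitions of $C[0]$. For the second kind, $\alpha\in\{\tau,\mathrm t\}$ yields just $C[P]\xrightarrow{\alpha}C[P']$. A visible $\alpha=a$ yields transitions determined by $C$, $a$ and $P'$, with the same labels that $a.0\xrightarrow{a}0$ yields in $C[a.0]$. ∎

### 4.2 The least admissible equivalence

**Definition 3.** An equivalence relation $\sim$ on processes is *admissible* if it satisfies the following.

- **A1.** $P\leftrightarrow_r Q$ implies $P\sim Q$, and $P\leftrightarrow_r^X Q$ implies $\theta_X(P)\sim\theta_X(Q)$.
- **A2.** If $P_i\sim Q_i$ for all $i$, then $f(P_1,\dots,P_n)\sim f(Q_1,\dots,Q_n)$, for each operator $f$.
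- **A3.** If $\langle x|\mathcal S\rangle$ and $\langle x|\mathcal S'\rangle$ are processes, $V_{\mathcal S}=V_{\mathcal S'}$, and $\mathcal S_y\sim\mathcal S'_y$ for all $y$, then $\langle x|\mathcal S\rangle\sim\langle x|\mathcal S'\rangle$.
- **A4.** Let $\mathcal S$ be guarded, with no free variables outside $V_{\mathcal S}$, and let $\rho,\nu$ map $V_{\mathcal S}$ to processes. If $\rho(y)\sim\mathcal S_y[\rho]$ and $\nu(y)\sim\mathcal S_y[\nu]$ for all $y$, then $\rho(y)\sim\nu(y)$ for all $y$.
- **A5.** If $\psi_X(P)\sim\psi_X(Q)$ for all $X$, then $P\sim Q$.
- **A6.** If $C$ is a static context and $C[0]$ idles in $X$, then $\theta_X(C[P])\sim\theta_X(C[\theta_{X_C}(P)])$.

Conditions A2 and A3 define a *full congruence* [1], and A4 expresses uniqueness of solutions. Condition A6 is auxiliary. It unites three laws that [3, Appendix B] establishes separately for strong bisimilarity. For $C=[\,\cdot\,]$ it reads $\theta_X(P)\sim\theta_X(\theta_X(P))$.

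Admissibility is preserved by intersections, so there is a least admissible equivalence, denoted $\approx$. By structural induction, A2 and A3 imply that replacing closed subexpressions by $\approx$-equivalent ones preserves $\approx$.

I will show that $\approx$ equals $\leftrightarrow_r$. Checking rule by rule that an inductively defined equality is a bisimulation is a familiar way to prove soundness; see for instance [8]. The next subsection provides what is needed to do so in the presence of time-outs.

### 4.3 Saturated transitions

**Definition 4.** For $\alpha\neq\mathrm t$, write $Q\overset{\alpha}{\Longrightarrow}P'$ if $Q\xrightarrow{\alpha}Q'$ for some $Q'\approx P'$. Write $Q\overset{\mathrm t}{\Longrightarrow}P'$ if, for every $X$ in which $Q$ idles, there is a transition $Q\xrightarrow{\mathrm t}Q'$ with $\theta_X(Q')\approx\theta_X(P')$.

Let $P\approx^+Q$ if $P\approx Q$ and, for all $\alpha$ and $R$, $P\overset{\alpha}{\Longrightarrow}R$ iff $Q\overset{\alpha}{\Longrightarrow}R$.

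Intuitively, $Q\overset{\alpha}{\Longrightarrow}P'$ says that a summand $\alpha.P'$ would add nothing to $Q$. For example, $\tau.Q\overset{\mathrm t}{\Longrightarrow}P'$ for every $P'$. The use of $\theta_X$ to compare targets of time-outs comes from the time-out bisimulations of [3].

Each transition is a $\Longrightarrow$-transition. By A2, the target of a $\Longrightarrow$-transition may be replaced by an $\approx$-equivalent process. Clearly $\approx^+$ is an equivalence relation, and $P\approx^+Q$ implies $\mathcal I(P)=\mathcal I(Q)$.

**Lemma 2.** If $P\approx Q$ and each transition of either process is a $\Longrightarrow$-transition of the other, then $P\approx^+Q$.

**Proof:** The assumption gives $\mathcal I(P)=\mathcal I(Q)$. Let $P\overset{\alpha}{\Longrightarrow}R$. If $\alpha\neq\mathrm t$, then $P\xrightarrow{\alpha}P'\approx R$ for some $P'$, so $Q\overset{\alpha}{\Longrightarrow}P'$ and thus $Q\overset{\alpha}{\Longrightarrow}R$. If $\alpha=\mathrm t$ and $Q$ idles in $X$, then so does $P$. Hence $P\xrightarrow{\mathrm t}P'$ with $\theta_X(P')\approx\theta_X(R)$, and in turn $Q\xrightarrow{\mathrm t}Q'$ with $\theta_X(Q')\approx\theta_X(P')$. The converse is symmetric. ∎

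In particular, processes with the same transitions are related by $\approx^+$, since they are related by $\leftrightarrow_r$ and hence by $\approx$.

**Lemma 3.** Each closed instance of a rule of Table 1 remains true when $\longrightarrow$ is replaced by $\Longrightarrow$ in its positive premises and its conclusion.

**Proof:** If the conclusion is not labelled $\mathrm t$, then neither is any premise. Replace the target of each positive premise by an $\approx$-equivalent actual successor, and apply the rule. By A2, the resulting target is $\approx$-equivalent to the required one.

Now let the conclusion be labelled $\mathrm t$. The rule for prefixing has no premises and is trivial. Each other rule has one positive premise, $P\overset{\mathrm t}{\Longrightarrow}P'$. Suppose that the source $Q$ of the conclusion idles in $X$.

- For $+$, recursion and $\theta_L^U$, the target of the conclusion is $P'$. Each transition of $P$ is also one of $Q$, in the case of $\theta_L^U$ because of the negative premise. So $P$ idles in $X$, and the time-out provided by the premise serves for $Q$ as well.
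- For $Q=\psi_Y(P)$, the target is $\theta_Y(P')$. By the negative premise $P$ idles in $Y$, so $P\xrightarrow{\mathrm t}P''$ with $\theta_Y(P'')\approx\theta_Y(P')$. Then $Q\xrightarrow{\mathrm t}\theta_Y(P'')$, and $\theta_X(\theta_Y(P''))\approx\theta_X(\theta_Y(P'))$ by A2.
- In the remaining rules $Q=C[P]$ for a static context $C$, and the target is $C[P']$. By Lemma 1, $P$ idles in $Y:=X_C$, so $P\xrightarrow{\mathrm t}P''$ with $\theta_Y(P'')\approx\theta_Y(P')$. Then $Q\xrightarrow{\mathrm t}C[P'']$, and A6 and A2 give
$$\theta_X(C[P''])\approx\theta_X(C[\theta_Y(P'')])\approx\theta_X(C[\theta_Y(P')])\approx\theta_X(C[P']).\qquad∎$$

### 4.4 Strong reactive bisimilarity is admissible

**Proposition 5.** The relation $\approx^+$ is admissible.

**Proof:** Since $\approx^+$ is contained in $\approx$, the hypotheses of each condition for $\approx^+$ yield its conclusion for $\approx$. By Lemma 2 it remains to show that each transition of either side of that conclusion is a $\Longrightarrow$-transition of the other. Where the condition is symmetric, I treat one direction.

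**A1.** The first half follows from F1, together with A1 for $\approx$. For the second half, let $P\leftrightarrow_r^X Q$ and apply F2. If both processes idle in $X$, then $\theta_X(P)\approx^+P\approx^+Q\approx^+\theta_X(Q)$ by F3 and the first half. If neither does, then by F3, R3 and R4 the transitions of $\theta_X(P)$ and $\theta_X(Q)$ match, with targets related by A1 for $\approx$.

**A2.** Let $P_i\approx^+Q_i$ for all $i$, and consider the rule that yields $f(P_1,\dots,P_n)\xrightarrow{\alpha}P'$. For each positive premise $P_i\xrightarrow{\beta}P_i'$ one has $Q_i\overset{\beta}{\Longrightarrow}P_i'$. Negative premises carry over, as $\mathcal I(P_i)=\mathcal I(Q_i)$. Lemma 3 gives $f(Q_1,\dots,Q_n)\overset{\alpha}{\Longrightarrow}P''$, where $P''$ differs from $P'$ at most by having some $Q_i$ in place of $P_i$. Since $P_i\approx Q_i$, it follows that $f(Q_1,\dots,Q_n)\overset{\alpha}{\Longrightarrow}P'$.

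**A3.** Let $\mathcal S_y\approx^+\mathcal S'_y$ for all $y$. Write $P\rhd Q$ if the process $Q$ arises from $P$ by replacing any number of subexpressions $\langle y|\mathcal S\rangle$ by $\langle y|\mathcal S'\rangle$, none of them within an argument of $\theta_L^U$ or $\psi_X$. This implies $P\approx Q$. It suffices to show that
$$P\rhd Q\ \text{ and }\ P\xrightarrow{\alpha}P'\quad\text{imply}\quad Q\overset{\alpha}{\Longrightarrow}P'.$$
As in Milner's argument for CCS [11], I use induction on the derivation of the transition.

- Let $P=\langle y|\mathcal S\rangle$ and $Q=\langle y|\mathcal S'\rangle$. The premise is $\langle\mathcal S_y|\mathcal S\rangle\xrightarrow{\alpha}P'$, and validity gives $\langle\mathcal S_y|\mathcal S\rangle\rhd\langle\mathcal S_y|\mathcal S'\rangle$. So $\langle\mathcal S_y|\mathcal S'\rangle\overset{\alpha}{\Longrightarrow}P'$ by induction. By assumption $\langle\mathcal S_y|\mathcal S'\rangle\approx^+\langle\mathcal S'_y|\mathcal S'\rangle$, and Lemma 3 yields $Q\overset{\alpha}{\Longrightarrow}P'$.
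- Let $P=\langle z|\mathcal T\rangle$ and $Q=\langle z|\mathcal T'\rangle$, with all replacements made inside $\mathcal T$. By validity, unfolding puts no copy of $\mathcal T$ within an argument of $\theta_L^U$ or $\psi_X$. So $\langle\mathcal T_z|\mathcal T\rangle\rhd\langle\mathcal T'_z|\mathcal T'\rangle$. Apply the induction hypothesis and Lemma 3.
- If the outermost operator of $P$ is $\theta_L^U$ or $\psi_X$, then $Q=P$.
- Otherwise $P=f(P_1,\dots,P_n)$ and $Q=f(Q_1,\dots,Q_n)$ with $P_i\rhd Q_i$, and the last rule has no negative premise. For each premise $P_i\xrightarrow{\beta}P_i'$, induction gives $Q_i\overset{\beta}{\Longrightarrow}P_i'$. Conclude as for A2.

**A4.** I first show, by structural induction on $E$, that $E[\rho]\approx^+E[\nu]$ for all closed substitutions $\rho,\nu$ such that $\rho(x)\approx\nu(x)$ for all $x$, and $\rho(x)\approx^+\nu(x)$ for all $x$ with an unguarded free occurrence in $E$.

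For a variable this is assumed. For $E=\alpha.F$, the only transitions lead to $F[\rho]\approx F[\nu]$, so Lemma 2 applies. For the other operators use A2 for $\approx^+$. For $E=\langle z|\mathcal T\rangle$ use A3 for $\approx^+$. Its hypothesis follows by induction for each $\mathcal T_y$, with $\rho$ and $\nu$ both overridden on $V_{\mathcal T}$ by the same arbitrary processes.

Now let $\rho$ and $\nu$ solve $\mathcal S$ up to $\approx^+$. Then $\rho(y)\approx\nu(y)$ for all $y$, by A4 for $\approx$. Well-founded induction along $\prec$, using the statement just proved, gives
$$\rho(y)\approx^+\mathcal S_y[\rho]\approx^+\mathcal S_y[\nu]\approx^+\nu(y).$$

**A5.** Let $\psi_X(P)\approx^+\psi_X(Q)$ for all $X$. The operator $\psi_X$ does not affect transitions with labels other than $\mathrm t$. So these are matched as required, and $\mathcal I(P)=\mathcal I(Q)$. Suppose that $P\xrightarrow{\mathrm t}P'$ and $Q$ idles in $X$. Then $P$ and $\psi_X(Q)$ idle in $X$ too. Thus $\psi_X(P)\xrightarrow{\mathrm t}\theta_X(P')$, and so $\psi_X(Q)\overset{\mathrm t}{\Longrightarrow}\theta_X(P')$. This provides a transition $Q\xrightarrow{\mathrm t}Q'$ with $\theta_X(\theta_X(Q'))\approx\theta_X(\theta_X(P'))$. By A6 for $\approx$, $\theta_X(Q')\approx\theta_X(P')$.

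**A6.** Let $Y:=X_C$. If $P$ idles in $Y$, then $P\approx^+\theta_Y(P)$ by F3, and A2 for $\approx^+$ gives the result. Otherwise neither $P$ nor $\theta_Y(P)$ idles in $Y$, so by Lemma 1 neither $C[P]$ nor $C[\theta_Y(P)]$ idles in $X$. By F3 and Lemma 1, all transitions of $\theta_X(C[P])$ and $\theta_X(C[\theta_Y(P)])$ then arise in one of two ways.

- A transition $P\xrightarrow{a}P'$ with $a\in Y$ contributes the same labels and targets to both.
- A transition $P\xrightarrow{\tau}P'$ contributes $\tau$-transitions to $\theta_X(C[P'])$ and $\theta_X(C[\theta_Y(P')])$, respectively. These targets are related by A6 for $\approx$. ∎

**Theorem 6.** Strong reactive bisimilarity is admissible. In particular, it is a full congruence for $\mathrm{CCSP}^\theta_{\mathrm t}$, and guarded specifications have at most one solution up to $\leftrightarrow_r$.

**Proof:** In view of A1, it suffices to show that $P\approx Q$ implies $P\leftrightarrow_r Q$. By Proposition 5 and minimality, $\approx$ equals $\approx^+$. I check that
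$$\{(P,Q)\mid P\approx Q\}\ \cup\ \{(P,X,Q)\mid\theta_X(P)\approx\theta_X(Q)\}$$
is a strong reactive bisimulation. R1 holds by the definition of $\approx^+$, and R2 by A2.

Let $\theta_X(P)\approx^+\theta_X(Q)$. For $a\in X$, the $a$-successors of a process $\theta_X(R)$ are those of $R$. Its $\tau$-successors are the $\theta_X(R')$ with $R\xrightarrow{\tau}R'$. This gives R3 and R4. If $P$ idles in $X$, then by these two clauses so does $Q$, and F3 yields $P\approx\theta_X(P)\approx\theta_X(Q)\approx Q$. That is R5. In this situation $P\xrightarrow{\mathrm t}P'$ implies $Q\overset{\mathrm t}{\Longrightarrow}P'$, which gives R6. ∎

## 5 A complete axiomatisation

Table 2 lists the system $\mathit{Ax}$ of [3]. Sums are finite, and the empty sum is $0$. I have corrected two evident misprints of the arXiv version, namely the right-hand side of $x+0=x$ and the bracketing of the expansion law. I have also written out the nullary cases $\tau_I(0)=0$ and $\mathcal R(0)=0$ of the distribution laws, which head normalisation in [3] uses tacitly.

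**Table 2: The proof system $\mathit{Ax}$**

*Choice, abstraction and renaming:*
$$x+(y+z)=(x+y)+z\qquad x+y=y+x\qquad x+x=x\qquad x+0=x$$
$$\begin{array}{ll}
\tau_I(0)=0 & \mathcal R(0)=0\\
\tau_I(x+y)=\tau_I(x)+\tau_I(y) & \mathcal R(x+y)=\mathcal R(x)+\mathcal R(y)\\
\tau_I(\alpha.x)=\alpha.\tau_I(x)\quad(\alpha\notin I)\qquad & \mathcal R(\alpha.x)=\alpha.\mathcal R(x)\quad(\alpha\in\{\tau,\mathrm t\})\\
\tau_I(\alpha.x)=\tau.\tau_I(x)\quad(\alpha\in I) & \mathcal R(a.x)=\sum_{b:\,(a,b)\in\mathcal R}b.\mathcal R(x)
\end{array}$$

*Expansion, for $P=\sum_i\alpha_i.P_i$ and $Q=\sum_j\beta_j.Q_j$:*
$$P\parallel_S Q=\sum_{\alpha_i\notin S}\alpha_i.(P_i\parallel_S Q)+\sum_{\beta_j\notin S}\beta_j.(P\parallel_S Q_j)+\sum_{\alpha_i=\beta_j\in S}\alpha_i.(P_i\parallel_S Q_j)$$

*Environment operators:*
$$\begin{array}{ll}
\theta_L^U(\sum_i\alpha_i.x_i)=\sum_i\alpha_i.x_i & (\text{all }\alpha_i\notin L\cup\{\tau\})\\
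\theta_L^U(x+\alpha.y+\beta.z)=\theta_L^U(x+\alpha.y) & (\alpha\in L\cup\{\tau\},\ \beta\notin U\cup\{\tau\})\\
\theta_L^U(x+\alpha.y+\beta.z)=\theta_L^U(x+\alpha.y)+\theta_L^U(\beta.z)\quad & (\alpha\in L\cup\{\tau\},\ \beta\in U\cup\{\tau\})\\
\theta_L^U(\beta.x)=\beta.x & (\beta\neq\tau)\\
\theta_L^U(\tau.x)=\tau.\theta_L^U(x)\\[6pt]
\psi_X(x+\alpha.z)=\psi_X(x)+\alpha.z & (\alpha\notin X\cup\{\tau,\mathrm t\})\\
\psi_X(x+\alpha.y+\mathrm t.z)=\psi_X(x+\alpha.y) & (\alpha\in X\cup\{\tau\})\\
\psi_X(x+\alpha.y+\beta.z)=\psi_X(x+\alpha.y)+\beta.z & (\alpha,\beta\in X\cup\{\tau\})\\
\psi_X(\alpha.x)=\alpha.x & (\alpha\neq\mathrm t)\\
\psi_X(\sum_i\mathrm t.y_i)=\sum_i\mathrm t.\theta_X(y_i)
\end{array}$$

*Recursion and reactive approximation:*
$$\langle x|\mathcal S\rangle=\langle\mathcal S_x|\mathcal S\rangle\quad(\mathrm{RDP})$$
$$\frac{y=\mathcal S_y\text{ for all }y\in V_{\mathcal S}}{x=\langle x|\mathcal S\rangle}\quad(\mathrm{RSP},\ \mathcal S\text{ guarded})\qquad\qquad
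\frac{\psi_X(x)=\psi_X(y)\text{ for all }X\subseteq A}{x=y}\quad(\mathrm{RA})$$

Write $\vdash E=F$ if the equation follows from instances of Table 2 by reflexivity, symmetry, transitivity, substitution, and the congruence rules for operators and recursion. The main theorem, statement (8) of [3], is the following.

**Theorem 7.** For guarded processes $P$ and $Q$, one has $P\leftrightarrow_r Q$ iff $\vdash P=Q$.

Section 5.1 proves "if", even for derivations that pass through open or unguarded expressions. Sections 5.2–5.4 prove "only if". The derivations constructed there equate guarded processes only, and do not use the congruence rule for recursion.

### 5.1 Soundness

By Table 1, the two sides of any closed instance of an unconditional equation of Table 2 have the same transitions, and so are related by $\leftrightarrow_r$. By Theorem 6, each rule preserves the property that all closed instances of an equation hold for $\leftrightarrow_r$. Indeed, the congruence rules are A2 and A3, and RA is A5. RSP follows from A4, since by RDP the processes $\langle y|\mathcal S\rangle$ form a solution of $\mathcal S$. ∎

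### 5.2 Head normal forms

**Lemma 4.** A guarded process $P$ has finitely many transitions, all leading to guarded processes, and
$$\vdash P=\sum_{P\xrightarrow{\alpha}P'}\alpha.P'.$$

**Proof:** Call a guarded process *good* if it has these properties. Clearly $0$ and all guarded processes $\alpha.P$ are good.

The other operators preserve goodness. The claims about transitions follow from Table 1, using the finiteness condition on $\mathcal R$. For the equation, replace the arguments by their sums and proceed as follows.

- For $+$, $\tau_I$ and $\mathcal R$, apply their axioms. For $\parallel_S$, apply the expansion law and then restore the original arguments under the prefixes.
- For $\theta_L^U$, use its first axiom if no summand has a label in $L\cup\{\tau\}$. Otherwise keep one such summand in place, delete or extract all others by the second and third axioms, and finish with the last two.
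- For $\psi_X$, extract the summands with labels outside $X\cup\{\tau,\mathrm t\}$ by its first axiom. If all remaining summands are time-outs, use the last axiom. Otherwise keep one summand with a label in $X\cup\{\tau\}$, delete or extract all others by the second and third axioms, and finish with the fourth.

Now let $E$ contain only guarded specifications. I show by structural induction that $E[\rho]$ is good whenever $\rho$ assigns guarded processes to all free variables of $E$, and good processes to those with an unguarded free occurrence. For closed $E$ this is the lemma.

Only the case $E=\langle x|\mathcal S\rangle$ remains. Let $\sigma$ agree with $\rho$ outside $V_{\mathcal S}$, and put $\sigma(y):=\langle y|\mathcal S\rangle[\rho]$ for $y\in V_{\mathcal S}$. If $\sigma(z)$ is good for all $z\prec y$, then $\mathcal S_y[\sigma]$ is good by the structural induction hypothesis. So is $\sigma(y)$, which has the same transitions and is provably equal to it by RDP. As $\prec$ is well-founded, all $\sigma(y)$ are good, including $\sigma(x)=E[\rho]$. ∎

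### 5.3 Representatives for an arbitrary equivalence

Fix guarded processes $P_0$ and $Q_0$, and let $K$ be the set of processes reachable from them. By Lemma 4, $K$ is countable and consists of guarded processes with finitely many transitions each. Enumerate $K$ and take distinct variables $x_P$ for $P\in K$.

Let $\sim$ be *any* equivalence relation on $K$, and let $c(P)$ be the first member of the class of $P$. Define two guarded specifications, each with one equation for every $P\in K$:
$$\mathcal S:\quad x_P=\sum_{P\xrightarrow{\alpha}P'}\alpha.x_{P'}\qquad\qquad
\mathcal S^c:\quad x_P=\sum_{P\xrightarrow{\alpha}P'}\alpha.x_{c(P')}.$$
Put
$$N(P):=\langle x_{c(P)}|\mathcal S^c\rangle\qquad\text{and}\qquad P^N:=\sum_{P\xrightarrow{\alpha}P'}\alpha.N(P').$$
Two properties hold by construction.

- **N1.** If $P\sim Q$, then $N(P)$ and $N(Q)$ are the same expression.
- **N2.** The transitions of $N(P)$ are $N(P)\xrightarrow{\alpha}N(P')$ for $c(P)\xrightarrow{\alpha}P'$.

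The next lemma isolates the part of the method of canonical solutions [3, 6, 10] that has nothing to do with bisimilarity.

**Lemma 5.** If $\vdash P^N=Q^N$ for all $P\sim Q$ in $K$, then $\vdash P=Q$ for all $P\sim Q$ in $K$.

**Proof:** RDP and the assumption give $\vdash N(P)=c(P)^N=P^N$ for all $P\in K$. So $x_P\mapsto N(P)$ provably solves $\mathcal S$. By Lemma 4, so does $x_P\mapsto P$. Hence RSP yields $\vdash P=\langle x_P|\mathcal S\rangle=N(P)$. Now apply N1. ∎

A first application is completeness for strong bisimilarity, known from [3] and, for ACP, from [5].

**Proposition 8.** If $P_0$ and $Q_0$ are guarded and $P_0\leftrightarrow Q_0$, then $\vdash P_0=Q_0$.

**Proof:** Take $\leftrightarrow$ for $\sim$. If $P\leftrightarrow Q$, then by N1 the sums $P^N$ and $Q^N$ have the same set of summands, so $\vdash P^N=Q^N$. Apply Lemma 5. ∎

### 5.4 Completeness

Let $P_0\leftrightarrow_r Q_0$ be guarded processes, and carry out the construction of Section 5.3 with $\leftrightarrow_r$ for $\sim$.

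**Lemma 6.** If $P,Q\in K$ and $P\leftrightarrow_r^X Q$, then $\vdash\theta_X(N(P))=\theta_X(N(Q))$.

**Proof:** By Proposition 8 it suffices to show that the identity relation, together with all pairs $\big(\theta_X(N(P)),\theta_X(N(Q))\big)$ for $P\leftrightarrow_r^X Q$ in $K$, is a strong bisimulation. This relation is symmetric. Given such a pair, R2 and transitivity yield $c(P)\leftrightarrow_r^X c(Q)$. Apply F2.

If $c(P)$ and $c(Q)$ idle in $X$, then $P\leftrightarrow_r c(P)\leftrightarrow_r c(Q)\leftrightarrow_r Q$. By N1 the two components of the pair are identical.

Otherwise, by N2, neither $N(P)$ nor $N(Q)$ idles in $X$. By F3 and N2, the process $\theta_X(N(P))$ has two kinds of transitions.

- $\theta_X(N(P))\xrightarrow{a}N(P')$, where $a\in X$ and $c(P)\xrightarrow{a}P'$. By R3, $c(Q)\xrightarrow{a}Q'$ with $P'\leftrightarrow_r Q'$. So $\theta_X(N(Q))\xrightarrow{a}N(Q')$, and the targets are identical by N1.
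- $\theta_X(N(P))\xrightarrow{\tau}\theta_X(N(P'))$, where $c(P)\xrightarrow{\tau}P'$. By R4, $c(Q)\xrightarrow{\tau}Q'$ with $P'\leftrightarrow_r^X Q'$. So $\theta_X(N(Q))\xrightarrow{\tau}\theta_X(N(Q'))$, and the targets are again related. ∎

This lemma is adapted from one in [3, Section 10.7], whose hypothesis is that the *representatives*, placed under $\theta_X$, are reactive bisimilar. To meet that hypothesis one must first prove every process equivalent to its representative, which takes all of [3, Section 10.6] and the congruence theorem. The hypothesis of Lemma 6 concerns the original processes, and is supplied directly by F1. The final appeal to RA is as in [3].

**Proof of Theorem 7, "only if":** Let $P\leftrightarrow_r Q$ in $K$, and let $X\subseteq A$. By Lemma 4,
$$\vdash\ \psi_X(P^N)=\sum_{P\xrightarrow{\alpha}P',\ \alpha\neq\mathrm t}\alpha.N(P')\ +\sum_{P\xrightarrow{\mathrm t}P'}\mathrm t.\theta_X(N(P')),$$
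where the second sum is present only if $P$ idles in $X$. The same holds for $Q$.

By F1 and N1, each summand of the first sum also occurs for $Q$. By F1 and Lemma 6, each summand of the second sum is provably equal to one for $Q$. The same is true with $P$ and $Q$ exchanged, so $\vdash\psi_X(P^N)=\psi_X(Q^N)$. Since $X$ was arbitrary, RA gives $\vdash P^N=Q^N$. Lemma 5 now yields $\vdash P_0=Q_0$. ∎

## 6 Concluding remarks

The representatives above are taken from the countable set $K$, so no choice function on all equivalence classes of guarded processes is needed. Even the enumeration of $K$ can be made explicit. The target of a transition is determined by its source and the finite tree of rule names in its derivation, so each member of $K$ has a finite code. Given a linear order on $A$ to arrange the summands, and an infinite sequence of distinct variables, the proof makes no use of the axiom of choice. This is consistent with [3, Section 10.8], which shows only that giving a class the transitions of *all* its members can destroy finite branching.

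Lemma 5 depends only on head normal forms, RDP and RSP, and is thus available for other process algebras and equivalences. A natural next step would be to try it, along with the saturation of Section 4.3, on the branching reactive bisimilarity of [12]. There one time-out may be matched by a sequence of transitions, so Definition 4 would have to change. I have not investigated that case.
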